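\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}

\newcommand{\per}{\mathit{per}}
\newcommand{\lps}{\mathit{lps}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\rev}[1]{{#1}^{\mathrm{rev}}}

\title{Longest palindromic substring after an edit:\\
a simpler and faster algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finding a longest palindromic substring (LPS) is a classical string problem,
solvable in linear time. Funakoshi, Nakashima, Inenaga, Bannai and Takeda
[Theor.\ Comput.\ Sci.\ 2021] preprocess a string of length $n$ with $\sigma$
distinct characters in $O(n)$ time and space, and then report the LPS length in
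$O(\log(\min\{\sigma,\log n\}))$ time after a single-character edit, and in
$O(\ell+\log\log n)$ time after a substring is replaced by a block of length
$\ell$. We give one short proof of both results. It yields a stronger bound:
with deterministic $O(n)$-time and space preprocessing, every query takes
$O(\ell+1)$ time in the worst case. The main point is that, away from the new
block, only ten centers have to be tested.
\end{abstract}

\section{Introduction}

A \emph{palindrome} is a string equal to its own reversal. The
\emph{longest palindromic substring} (\emph{LPS}) problem asks for a longest
palindrome occurring in a string $T$ of length $n$. Manacher's
algorithm~\cite{Manacher} solves it in $O(n)$ time, and on the way it finds the
maximal palindrome around every center~\cite{ABG}.

One edit may change linearly many of these maximal palindromes. Funakoshi,
Nakashima, Inenaga, Bannai and Takeda~\cite{FNIBT} showed that the LPS of the
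edited string can nevertheless be found quickly, after preprocessing $T$ in
$O(n)$ time and space. A \emph{1-ELPS query} specifies a single-character edit.
They answer it in $O(\log(\min\{\sigma,\log n\}))$ time for a substitution or an
insertion, where $\sigma$ counts the distinct characters of $T$, and in $O(1)$
time for a deletion. With randomized preprocessing all three take $O(1)$ time.
An \emph{$\ell$-ELPS query} replaces an arbitrary substring by a block of length
$\ell$, and they answer it in $O(\ell+\log\log n)$ time.

The hard case is a palindrome that ends just before the edit and grows across
it. In~\cite{FNIBT} such palindromes are divided into $O(\log n)$ periodic
groups. A comparison between groups shows that only the last ones and one
further, query-dependent group matter. That group is found by binary searches
in a sparse suffix array and in a tree with level-ancestor support, both built
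for every position of $T$. The appendix of~\cite{FNIBT} shortens the
combinatorial part but keeps the searches, and it gives the simplest earlier
proof that we know. Single-character edits have three further algorithms.

We show that the searches are unnecessary. We look at just three palindromes
$P_1,P_2,P_3$ that end at the edit, each at most half as long as the one before.
If the LPS comes from none of their three groups, then it reflects $P_3$ into
the \emph{unedited} text on the other side of the edit, at a place known to
within one period of $P_3$. Two range maximum queries on Manacher's array locate
this copy, and its position gives the center of the LPS. The resulting
algorithm treats all edits alike and answers a query in $O(\ell+1)$ time, which
is the time needed to read the query.

As in~\cite{FNIBT}, characters are integers bounded by a polynomial in $n$. We
work in the word RAM model.

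\subsection*{Related Work}

Queries of this ``after one edit'' kind were studied by Amir et
al.~\cite{ACIPR} for the longest common factor. When edits accumulate, Amir et
al.~\cite{ACPR} maintain the LPS in $\tilde O(\sqrt n)$ time per edit, and Amir
and Boneh~\cite{AB} in polylogarithmic time per substitution.

Several of our ingredients are known. Lemmas~\ref{lem:suffix}
and~\ref{lem:peak} are forms of the standard link between overlapping
palindromes and periods; see, e.g.,~\cite{ABG,Matsubara,AB}.
Lemma~\ref{lem:group}, which handles a single group, goes back to Matsubara et
al.~\cite{Matsubara}. We use the midpoint formulation from the appendix
of~\cite{FNIBT}, where it is credited to that paper's referees and to ideas of
Rubinchik and Shur~\cite{RS}; see also~\cite{AB,CPR}. We prove all three lemmas
in full. Our division into cases is adapted from~\cite{FNIBT}. Mitani et
al.~\cite{MMSH} used range maximum queries on Manacher's array to find the LPS
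of a substring. We use them to locate a given palindrome, an easy special case
of internal pattern matching~\cite{KRRW} that needs none of the general
machinery. To our knowledge, the reflection step (Lemmas~\ref{lem:reflect}
and~\ref{lem:five}) and the $O(\ell+1)$ bound are new.

\section{Preliminaries}

\subsection{String Notations}

Positions start at $0$. For a string $U$ we write $U[x..y)=U[x]\cdots U[y-1]$,
and $\rev U$ is the reversal of $U$. The empty string counts as a palindrome.
The length of an LPS of $U$ is $\lps(U)$.

Think of $U[h]$ as occupying the real interval $[h,h+1]$. Then $U[x..y)$ occupies
$[x,y]$, and has \emph{center} $c=(x+y)/2$ and \emph{radius} $(y-x)/2$. It is a
palindrome iff $U[h]=U[2c-1-h]$ for all $x\le h<y$. The \emph{centers of $U$}
are $0,\frac12,1,\dots,|U|$. The longest palindromic substring with center $c$
is the \emph{maximal palindrome} at $c$, and $r_U(c)$ is its radius.

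An integer $d\ge1$ is a \emph{period} of $U$ if $U[h]=U[h+d]$ whenever both are
defined. For non-empty $U$, the smallest period is $\per(U)\le|U|$. We use the
periodicity lemma~\cite{FW} in its weak form: if $d$ and $e$ are periods of $U$
and $d+e\le|U|$, then $\gcd(d,e)$ is a period of $U$.

\subsection{Computing Maximal Palindromes and Extensions}

We rely on three classical deterministic tools.
\begin{itemize}
\item \emph{Manacher's algorithm}~\cite{Manacher,ABG} computes $r_U(c)$ for all
centers of a string $U$ in $O(|U|+1)$ time.
\item A \emph{range maximum query} returns the position of a maximum in a given
range of an array. It takes $O(1)$ time after linear-time
preprocessing~\cite{BF}.
\item A \emph{longest common extension} (\emph{LCE}) \emph{query} gives two
positions of a string, each with a direction, left or right. It returns the
length of the longest common prefix of the two strings read from these positions
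in these directions. (From a position outside the string we read the empty
string.) On $T$ it takes $O(1)$ time after $O(n)$-time preprocessing, by lowest
common ancestors in the suffix tree of $T\$\rev T\#$~\cite{FFM,BF}.
\end{itemize}

\subsection{The Problems}

An $\ell$-ELPS query consists of integers $0\le i\le j\le n$ and a string $X$ of
any length $\ell\ge0$. It asks for $\lps(S)$, where
\[
  S=LXR,\qquad L=T[0..i),\qquad R=T[j..n).
\]
The string $T$ itself is never modified. In $S$, the block $X$ occupies
$[i,i+\ell]$, and a position $h\ge i+\ell$ corresponds to position $h+j-i-\ell$
of $T$. A 1-ELPS query is the case where $(j-i,\ell)$ is $(1,1)$, $(0,1)$ or
$(1,0)$, that is, a substitution, an insertion or a deletion.

\subsection{Properties of Palindromes}

\begin{lemma}\label{lem:suffix}
Let $P$ be a palindrome of length $p\ge1$, and let $d=\per(P)$.
\begin{enumerate}
\item[(i)] The longest proper palindromic suffix of $P$ has length $p-d$.
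\item[(ii)] If $P$ has a palindromic suffix of length $q\not\equiv p\pmod d$,
then $q<d$ and $q<p/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le q<p$, the prefix of length $q$ is the reversal of the suffix of length
$q$. So this suffix is a palindrome iff it equals the prefix, that is, iff $p-q$
is a period. This gives (i). In (ii), $p-q$ is a period not divisible by $d$. If
$q\ge d$, the periodicity lemma gives the period $\gcd(d,p-q)<d$, which is
impossible. Hence $q<d\le p-q$.
\end{proof}

The next lemma says that each occurrence of a palindrome is a peak of $r_T$.

\begin{lemma}\label{lem:peak}
If a non-empty palindrome $P$ occurs in $T$ with center $a$, then
$r_T(b)<r_T(a)$ for every center $b$ of $T$ with $0<|a-b|<\per(P)/2$.
\end{lemma}

\begin{proof}
Let the occurrence be $T[x..y)$. By symmetry assume $b>a$, and let $e=2(b-a)$, an
integer with $0<e<\per(P)$. Suppose that $r_T(b)\ge r_T(a)$. Then the maximal
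palindrome at $b$ covers $[x+e/2,\,y+e/2]$. For $x\le h<y-e$, reflecting about
$b$ and then about $a$ gives
\[
  T[h+e]=T[2b-1-h-e]=T[2a-1-h]=T[h].
\]
So $e$ is a period of $P$, a contradiction.
\end{proof}

\section{Algorithm for $\ell$-ELPS}

This section proves our main result.

\begin{theorem}\label{thm:main}
After deterministic preprocessing of $T$ in $O(n)$ time and space, every
$\ell$-ELPS query can be answered in $O(\ell+1)$ worst-case time.
\end{theorem}

We treat in turn the palindromes inside $L$ or $R$, those centered within
distance $\ell$ of $X$, and those that reach the edit from farther away.

\subsection{Preprocessing and Unedited Palindromes}

For each $0\le i\le n$ we define three suffixes of $T[0..i)$. Let $P_1$ be its
longest palindromic suffix. For $k=1,2$, let $P_{k+1}$ be its longest palindromic
suffix of length at most $|P_k|/2$. Write $p_k=|P_k|$, and $d_k=\per(P_k)$ when
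$p_k>0$. We store these numbers, the array $r_T$ with range maximum support, and
the LCE structure for $T$.

\begin{lemma}\label{lem:tables}
The numbers $p_k$ and $d_k$, for $k=1,2,3$ and all $i$, can be computed in $O(n)$
total time.
\end{lemma}

\begin{proof}
A center $c\le i$ is the center of a palindromic suffix of $T[0..i)$ iff
$c+r_T(c)\ge i$, and this suffix has length $2(i-c)$. For real $t\le i$, let
$\nxt(i,t)$ be the smallest center $c\ge t$ with $c+r_T(c)\ge i$. It is at most
$i$, and it is non-decreasing in both arguments. Hence, given a non-decreasing
sequence $t_0,\dots,t_n$ with $t_i\le i$, one left-to-right scan of $r_T$ finds
all the values $\nxt(i,t_i)$.

The center $c_k(i)$ of $P_k$ is given by
\[
  c_1(i)=\nxt(i,0),\qquad c_{k+1}(i)=\nxt\bigl(i,\tfrac12(c_k(i)+i)\bigr).
\]
Let also $c'_k(i)=\nxt\bigl(i,\min\{c_k(i)+\frac12,\,i\}\bigr)$. By induction on
$k$, all the second arguments are non-decreasing in $i$, so six scans suffice. We
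have $p_k=2(i-c_k(i))$. If $p_k>0$, then $c'_k(i)$ is the center of the longest
proper palindromic suffix of $P_k$, so $d_k=2(c'_k(i)-c_k(i))$ by
Lemma~\ref{lem:suffix}(i).
\end{proof}

The running maximum of $p_1$ over the prefixes of $T$ gives $\lps(T[0..i))$ for
every $i$, and we store it too. We then repeat the whole preprocessing for
$\rev T$.

\begin{observation}\label{obs:outside}
For any query, $\lps(L)$ and $\lps(R)$ can be looked up in $O(1)$ time.
\end{observation}

\subsection{Maximal Palindromes Centered Near the New Block}

\begin{lemma}\label{lem:near}
The radii $r_S(c)$ of all centers $c$ of $S$ with $i-\ell\le c\le i+2\ell$ can be
computed in $O(\ell+1)$ total time.
\end{lemma}

\begin{proof}
Run Manacher's algorithm on the part of $S$ lying in $[i-3\ell,\,i+4\ell]$, and
let $S[x..y)$ be the palindrome it finds at $c$. If its radius is less than
$2\ell$, then $x>i-3\ell$ and $y<i+4\ell$, so it is already maximal in $S$.
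Otherwise $x\le i$ and $y\ge i+\ell$. Then $S[0..x)$ is a prefix of $T$ and
$S[y..|S|)$ is a suffix of $T$, so one LCE query on $T$ completes the palindrome.
\end{proof}

\subsection{Extended Maximal Palindromes}

Call a center $c$ of $S$ \emph{critical} if
\[
  c<i-\ell\qquad\text{and}\qquad 2r_S(c)>\lps(L).
\]
We will find at most five centers, the best of which is at least as good as
every critical center.

\subsubsection{Computation of Extensions}

With so few centers to test, we can afford to read $X$ again for each of them.

\begin{lemma}\label{lem:lce}
An LCE query on $S$ can be answered in $O(\ell+1)$ time. In particular, any single
radius $r_S(c)$ can be computed in this time.
\end{lemma}

\begin{proof}
Advance two reading heads until they see a mismatch or one of them leaves $S$. If
a head is in $X$, compare one pair of characters directly. Otherwise each head is
in $L$ or in $R$, and we ask an LCE query on $T$, truncating the answer at the
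moment when a head first leaves its part. This step either finds the mismatch or
moves a head out of its part. The heads never turn back, so there are at most
$2\ell$ steps of the first kind and $O(1)$ of the second.
\end{proof}

\subsubsection{Longest Extended Palindrome from a Group}

For $k=1,2,3$, the \emph{group} of $P_k$ is the set of centers
\[
  G_k=\{\,i-q/2 \;:\; q\in\{0,1,\dots,p_k\},\ q\equiv p_k \!\!\pmod{d_k}\,\},
\]
with $G_k=\emptyset$ if $p_k=0$.

\begin{lemma}\label{lem:group}
If $p_k>0$, a center that maximizes $r_S$ over $G_k$ can be found in $O(\ell+1)$
time.
\end{lemma}

\begin{proof}
Write $p=p_k$ and $d=d_k$. With two LCE queries on $S$, extend $P_k=S[i-p..i)$ as
far as possible in both directions to a substring $S[x..y)$ with period $d$. We
claim that a member $c^*$ of $G_k$ nearest to $\mu=(x+y)/2$ is a maximizer. Since
$G_k$ is an arithmetic progression, $c^*$ can be computed in $O(1)$ time.

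Let $\Pi$ be the two-way infinite string of period $d$ that agrees with $S$ on
$S[x..y)$. The sequences $\Pi[h]$ and $\Pi[2i-p-1-h]$ both have period $d$. They
agree on the $p\ge d$ positions of the palindrome $P_k$, hence everywhere. Every
$c\in G_k$ lies in $[x,y]$ and has $2c\equiv 2i-p\pmod d$, so
$\Pi[h]=\Pi[2c-1-h]$ for all $h$. Therefore
\begin{equation}\label{eq:tent}
  r_S(c)\ \ge\ \min\{c-x,\,y-c\}\ =\ (y-x)/2-|c-\mu| .
\end{equation}
Equality holds when $c<\mu$. Indeed, then $x\le 2c-x<y$, and either $x=0$ or
\[
  S[x-1]\ne S[x-1+d]=\Pi[x-1]=\Pi[2c-x]=S[2c-x].
\]
By symmetry it also holds when $c>\mu$. So \eqref{eq:tent} is an equality for
every member other than $c^*$, and its right-hand side is largest at $c^*$. The
claim follows.
\end{proof}

\subsubsection{Centers Outside the Three Groups}

The following lemma is the key step. Put
\[
  z=j-\ell+p_2-p_3/2,
\]
a number that can be computed from the query in $O(1)$ time.

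\begin{lemma}\label{lem:reflect}
Let $c=i-q/2$ be a critical center outside $G_1\cup G_2\cup G_3$. Then $P_3$ is
non-empty, $0<q<d_3$, and $P_3$ occurs in the original string $T$ with center
$z-q$.
\end{lemma}

\begin{proof}
Let $W$ be the maximal palindrome of $S$ at $c$. Since $|W|>\lps(L)$, it extends
to the right of $i$. So its central part $S[i-q..i)$ is a palindromic suffix of
$L$, and $q\le p_1$. Also $q>2\ell\ge0$, because $c<i-\ell$.

Whenever $q\le p_k$, this suffix is a suffix of $P_k$, so $P_k$ is non-empty. As
$c\notin G_k$, Lemma~\ref{lem:suffix}(ii) then gives $q<d_k$ and $q<p_k/2$. For
$k<3$ the latter implies $q\le p_{k+1}$, by the choice of $P_{k+1}$. Applying this
for $k=1,2,3$, we get
\[
  q<d_3\qquad\text{and}\qquad 2q<p_3 .
\]

The radius of $W$ exceeds $\lps(L)/2\ge p_1/2\ge p_2$, and $c<i$. Hence $W$
contains $P_2=S[i-p_2..i)$. Reflecting this palindrome about $c$ gives
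\[
  S[i-q\,..\,i-q+p_2)=P_2 .
\]
This copy of $P_2$ ends with a copy of $P_3$, which starts at position
\[
  i-q+p_2-p_3\ \ge\ i-q+p_3\ >\ i+q\ >\ i+\ell .
\]
So the copy of $P_3$ lies entirely in $R$. Its center in $S$ is $i-q+p_2-p_3/2$,
and adding $j-i-\ell$ gives its center $z-q$ in $T$.
\end{proof}

\begin{lemma}\label{lem:five}
In $O(\ell+1)$ time we can compute a set $C$ of at most five centers of $S$ such
that, for every critical center $c$, some $c'\in C$ has $r_S(c')\ge r_S(c)$.
\end{lemma}

\begin{proof}
Put into $C$ the maximizer that Lemma~\ref{lem:group} finds in each non-empty
group. If $p_3>0$, consider also the two intervals
\[
  (z-d_3,\ z-d_3/2]\qquad\text{and}\qquad(z-d_3/2,\ z].
\]
For each of them that contains a center of $T$, a range maximum query finds a
center $b$ in it with the largest $r_T(b)$. Add $i-(z-b)/2$ to $C$ if it is a
center of $S$.

Let $c=i-q/2$ be critical. If $c$ belongs to a group, take the maximizer of that
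group as $c'$. Otherwise, by Lemma~\ref{lem:reflect}, one of the two intervals
contains the center $a=z-q$ of an occurrence of $P_3$ in $T$. All other centers in
that interval are at distance less than $d_3/2$ from $a$. By
Lemma~\ref{lem:peak} the query returns $b=a$, and so $c$ itself is in $C$.
\end{proof}

\begin{example}
Let $T=L\,\mathtt{x}\,R$, where
\[
  L=\mathtt{abacabadabacabaeabacabadabacaba},\qquad
  R=\mathtt{bacabadabacabaea},
\]
and delete the $\mathtt{x}$, so that $i=31$, $j=32$ and $\ell=0$. Here
$(p_1,p_2,p_3)=(31,15,7)$ and $(d_1,d_2,d_3)=(16,8,4)$. The groups cover
$q=31,15,7,3$, but the LPS of $S$ has $q=1$. We have $z=43.5$, and the maximum of
$r_T$ on $(41.5,43.5]$ is at $42.5$, the center of a copy of
$P_3=\mathtt{abacaba}$. This yields the center $31-(43.5-42.5)/2=30.5$ of the LPS,
whose length is $33$.
\end{example}

\subsection{Answering a Query}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
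The preprocessing takes $O(n)$ time and space, by Lemma~\ref{lem:tables} and the
three classical tools. Given a query, return the largest of the following numbers:
\begin{enumerate}
\item[(1)] $\lps(L)$ and $\lps(R)$;
\item[(2)] $2r_S(c)$ for the centers $c$ of $S$ in $[i-\ell,\,i+2\ell]$;
\item[(3)] $2r_S(c)$ for the at most five centers $c\in C$;
\item[(4)] the at most five numbers that step (3) gives for the query
$(n-j,\,n-i,\,\rev X)$ on $\rev T$, whose edited string is $\rev S$.
\end{enumerate}
This takes $O(\ell+1)$ time by Observation~\ref{obs:outside} and
Lemmas~\ref{lem:near}, \ref{lem:lce} and~\ref{lem:five}.

Each of these numbers is the length of a palindrome in $S$, so it remains to show
that $\lps(S)$ is among them. Let $c$ be the center of an LPS, so that
$\lps(S)=2r_S(c)$. Suppose that steps (1) and (2) miss this value. Then it exceeds
both $\lps(L)$ and $\lps(R)$, and either $c<i-\ell$ or $c>i+2\ell$. In the first
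case $c$ is critical, and step (3) finds $\lps(S)$ by Lemma~\ref{lem:five}. In the
second case $|S|-c<(n-j)-\ell$. So $|S|-c$ is critical for the reversed query, and
step (4) finds $\lps(S)$.
\end{proof}

If a position is kept with each length, the algorithm also reports an occurrence
of an LPS.

\section{Algorithm for 1-ELPS}

A single-character edit has $\ell\le1$, so Theorem~\ref{thm:main} applies directly.

\begin{corollary}\label{cor:one}
After deterministic preprocessing of $T$ in $O(n)$ time and space, every 1-ELPS
query (substitution, insertion or deletion) can be answered in $O(1)$ worst-case
time.
\end{corollary}

Corollary~\ref{cor:one} implies Theorem~1 of~\cite{FNIBT} and its variant with
hashing. Our Theorem~\ref{thm:main} implies Theorem~2 of~\cite{FNIBT}.

\section{Conclusions and Future Work}

The LPS after an edit is determined by two table entries, the maximal palindromes
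centered near the new block, and at most ten further centers. This proves both
theorems of Funakoshi et al.\ with one algorithm, and removes the dependence on
$n$ and $\sigma$ from the query time.

We leave two questions open.
\begin{itemize}
\item[(1)] If a query replaces $k$ disjoint substrings by blocks of total length
$\ell$, can it be answered in $O(k+\ell)$ time after linear preprocessing?
\item[(2)] The integer alphabet is used only to build the LCE structure. Do the
same bounds hold when characters can only be tested for equality?
\end{itemize}

\end{document}
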